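\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\Zp}{\Z_p}
\newcommand{\Zpx}{\Z_p^\times}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fp}{\F_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\cb}{\overline{\chi}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
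\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\eis}{eis}
\DeclareMathOperator{\cir}{circ}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\mob}{m}

\title{Cyclotomic units and $\mu$-invariants at Eisenstein primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bella\"iche and Pollack proved, under two Gorenstein hypotheses, that the $\mu$-invariants of an ordinary cuspform congruent to an Eisenstein series are at least the depth of the congruence, and they conjectured equality on every even branch. We replace their inequality with an exact formula that has no Gorenstein hypothesis. The least $\mu$-invariant of an even branch is the depth of the congruence minus the divisibility of an explicit cyclotomic unit, or zero if this difference is negative. This determines exactly when their bound holds. It proves their conjecture on at least one branch of each Hida family, and proves its analogue for $p=3$ in full. We also extend the formula to arbitrary tame level.
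\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eisenstein congruences and a lower bound}
Let $p$ be an odd prime and let $f=\sum a_nq^n$ be an ordinary $p$-stabilized newform of weight $k\geq2$, tame level $N$ and nebentype $\psi_f$. The conductor of $\psi_f$ may be divisible by any power of $p$. Let $\O$ be the ring of integers of a finite extension of $\Qp$ containing the $a_n$, with uniformizer $\varpi$ and residue field $\F$. We record the weight and the nebentype in the even character
$$
\nu(d)=\psi_f(d)d^{k-2}
$$
of $\Zpx\times(\Z/N\Z)^\times$.

The $p$-adic $L$-functions $L_p^\pm(f)\in\O[[\Zpx]]$ are normalized by the canonical periods of \cite{BP}. Let $\omega$ be the Teichm\"uller character and let $\mu(f,\omega^a)$ be the exponent of the largest power of $\varpi$ dividing the $\omega^a$-branch. The corresponding exponent for the whole of $L_p^\pm(f)$ is
$$
\mu^\pm(f)=\min\{\mu(f,\omega^a) : (-1)^a=\pm1\}.
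$$

Bella\"iche and Pollack \cite{BP} consider Hida families which meet an Eisenstein family with primitive tame character. We say that $f$ satisfies (Prim) if it is in their setting; that is, if $p\nmid\varphi(N)$ and there are a primitive character $\psi$ of conductor $N$ and an integer $j$ such that
\begin{itemize}
\item $a_\ell\equiv1+\psi(\ell)\ell^{j-1}$ for primes $\ell\nmid Np$, and $a_\ell\equiv1$ for $\ell\mid Np$, modulo $\varpi$;
\item $\psi(p)\neq1$ if $j\equiv1\pmod{p-1}$.
\end{itemize}
The basic example has $N=1$ and $(p,j)$ an irregular pair. The depth $\eis(f)$ of the congruence is the valuation of the image in $\O$ of the Eisenstein ideal. This image is generated by the numbers $a_\ell-1-\ell\nu(\ell)$ for $\ell\nmid Np$ and $a_\ell-1$ for $\ell\mid Np$.

Suppose that $p\geq5$ and that the full and cuspidal Hecke algebras $\T_\m$ and $\T^c_\m$ of the family are both Gorenstein. Then the Eisenstein ideal has a generator $L_{\eis}$, and \cite[Theorem 3.14]{BP} says that $L_{\eis}$ divides the two-variable $p$-adic $L$-function $L_p^+(\m^c)\in\T^c_\m[[\Zpx]]$. It follows that
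\begin{equation}
\label{eqn:BP}
\mu(f,\omega^a)\geq\eis(f)\quad\text{for all even }a.
\end{equation}
Equality is conjectured in \cite[Conjecture 3.16]{BP}, and is proved there for $a=0$ when $U_p-1$ generates the Eisenstein ideal. Pollack and Wake \cite{PW} revisited these results and proved analogues in prime tame level $N\equiv1\pmod p$. Their exact formulas also require $U_p-1$ to be a generator.

\subsection{An exact formula}
Without the Gorenstein hypotheses \eqref{eqn:BP} can fail, and the failure is measured by a cyclotomic unit. Let $m$ be prime to $p$, let $r\geq1$, and let $\kappa$ be an even character of $(\Z/mp^r\Z)^\times$ with values in $A=\O/\varpi^n$. With $\zeta_M=e^{2\pi i/M}$, put
$$
\eta_m(\kappa)=\sum_{a\in(\Z/mp^r\Z)^\times}(1-\zeta_{mp^r}^a)\otimes\kappa(a)\ \in\ (\Qab)^\times\otimes_\Z A.
$$
By the distribution relations this is independent of $r$, and
\begin{equation}
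\label{eqn:euler}
\eta_{m\ell}(\kappa)=(1-\kappa(\ell))\,\eta_m(\kappa)\quad\text{for primes }\ell\nmid mp.
\end{equation}
Let $h(\nu)\leq\infty$ be the supremum of the $n\geq0$ such that $\eta_N(\nu\bmod\varpi^n)=0$. It depends only on the weight, tame level and nebentype of $f$.

\begin{thm}
\label{thm:prim}
If $f$ satisfies {\rm(Prim)}, then
$$
\mu^+(f)=\max\{0,\ \eis(f)-h(\nu)\}.
$$
\end{thm}

Thus the right side is a lower bound on every even branch, and it is attained. As a first consequence, we find the exact range of validity of \eqref{eqn:BP}.

\begin{cor}
\label{cor:vand}
If $f$ satisfies {\rm(Prim)}, the following are equivalent:
\begin{enumerate}
\item the inequalities \eqref{eqn:BP} hold;
\item $\mu^+(f)=\eis(f)$;
\item the $\psi^{-1}\omega^{2-j}$-eigenspace of $\Cl(\Q(\mu_{Np}))\otimes\O$ is zero, and $\psi(p)\neq1$ if $j\equiv2\pmod{p-1}$.
\end{enumerate}
\end{cor}

Condition (3) depends only on the Hida family. It is the hypothesis under which \cite[Theorem 5.6]{BP} bounds the algebraic $\mu$-invariant from above. It fails, for instance, when $N=53$ and $p=7$ (see section \ref{sec:examples}).

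A second consequence is that the two-variable divisibility of \cite{BP} is sharp. No assumption on $U_p-1$ is needed.

\begin{cor}
\label{cor:family}
Assume {\rm(Prim)}, that $p\geq5$, and that $\T_\m$ and $\T^c_\m$ are Gorenstein. Then $L_p^+(\m^c)/L_{\eis}$ is non-zero modulo the maximal ideal of $\T^c_\m$. In particular, there is an even $a$ such that
$$
\mu(g,\omega^a)=\eis(g)
$$
for every classical form $g$ of weight at least $2$ in the family.
\end{cor}

For $p=3$ there is only one even branch, so Theorem \ref{thm:prim} computes $\mu(f,\omega^0)$ itself. For $p\geq5$ we do not obtain the full conjecture of Bella\"iche and Pollack, because our method does not say which branches attain the minimum. What is left of their conjecture is the assertion that $\mu(f,\omega^a)$ is independent of the even integer $a$.

\subsection{Arbitrary tame level}
Theorem \ref{thm:prim} is a special case of a result with no condition on the level. Let $\rho_f$ be the Galois representation whose trace at an arithmetic Frobenius element at $\ell\nmid Np$ is $a_\ell$. Its determinant is $\nu\cyc$, where $\cyc$ is the $p$-adic cyclotomic character. We assume that
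\begin{equation}
\label{dist}
\tag{Dist}
\overline\rho_f^{\,\mathrm{ss}}=\cb_1\oplus\cb_2\quad\text{with}\quad\cb_1|_{G_{\Qp}}\neq\cb_2|_{G_{\Qp}}.
\end{equation}
We number the characters so that $\cb_1$ is unramified at $p$ with $\cb_1(p)\equiv a_p$, and we put $\epsilon=\cb_1(-1)$. Let $e$ be the largest integer such that
$$
\tr\rho_f\equiv\chi_1+\chi_2\pmod{\varpi^e}
$$
for characters $\chi_i:G_\Q\to(\O/\varpi^e)^\times$ lifting the $\cb_i$. These characters are unique, and
$$
\kappa=\chi_2\chi_1^{-1}\cyc^{-1}=\nu\chi_1^{-2}
$$
is even.

Call a prime $\ell\mid N$ \emph{exceptional} if $\cb_1$ and $\cb_2$ are unramified at $\ell$ and $a_\ell\equiv\cb_2(\ell)\equiv\ell\,\cb_1(\ell)\pmod\varpi$. Let $N_0$ be the largest divisor of $N$ prime to all exceptional $\ell\equiv-1\pmod p$. We will see that $\kappa$ is defined modulo $N_0p^r$ for large $r$. Set
$$
\cir(f)=\text{the length of the $\O$-module generated by }\eta_{N_0}(\kappa).
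$$

\begin{thm}
\label{thm:main}
Assume \eqref{dist}. Then $\mu^{-\epsilon}(f)=0$ and $\cir(f)\leq\mu^\epsilon(f)\leq e$. If $\psi_f$ is unramified at every exceptional prime, then
$$
\mu^\epsilon(f)=\cir(f).
$$
\end{thm}

The condition on $\psi_f$ holds whenever its tame part has order prime to $p$. So the formula applies to all forms on $\Gamma_0(Np)$ satisfying \eqref{dist}. This includes the prime levels of \cite{PW} and the composite levels raised as a question in the introduction to that paper.

\subsection{The method and its sources}
The proof has three steps.

First, $\mu^\pm(f)$ is the depth to which the modular symbol of $f$ is congruent to a boundary symbol (Proposition \ref{prop:boundary}). This principle is not new. Sun and Kim--Sun \cite{KS} related $\mu$-invariants to the generation of homology by symbols with $p$-power denominators. He and Yan \cite{HY} prove a strong generation theorem using the congruence subgroup property. For weight two and trivial nebentype they deduce that $\mu(f,\omega^0)$ is such a depth when $p=2,3$, and they obtain the same for all $p$ under a joint surjectivity conjecture. We give a short direct proof of the statement that we need. Our contribution is the computation of the depth, which occupies the other two steps.

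Second, we locate the lattice of modular symbols among the stable lattices of $\rho_f$ (Proposition \ref{prop:position}). The point is to exclude subgroups of multiplicative type from the Jacobian of $X_1(Np^r)$. Vatsal \cite{Vatsal} and Ohta \cite{Ohta} proved results of this kind under various hypotheses; for elliptic curves see also \cite{CLN}. We combine Coleman's norm operator \cite{Coleman} with the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT}. That theorem has also been applied to torsion on modular Jacobians in \cite{RT}.

Third, we identify one of the two modular symbols of $f$ modulo $\varpi^e$ with the Kummer class of a Siegel unit, and we evaluate this unit at the cusps. That the cusps give rise to extensions governed by cyclotomic units is known from the work of Harder--Pink \cite{HP} and Fukaya--Kato \cite{FK}; see also \cite{Sharifi}. Wake \cite{Wake} relates the Gorenstein property of $\T_\m$ to the plus part of the class group.

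Lin and Yin \cite{LY} have announced Greenberg's conjecture for elliptic curves over $\Q$ at Eisenstein primes, by an argument in Galois cohomology. We make no use of their work.

Section \ref{sec:symbols} carries out the first step and section \ref{sec:lattices} the second, with the application of \cite{CDT} deferred to the appendix. Section \ref{sec:analytic} contains the third step, the proofs of the results above, and two examples.

\section{Modular symbols and $p$-adic $L$-functions}
\label{sec:symbols}

We fix embeddings of $\Qbar$ in $\C$ and in $\Qbar_p$. The letter $A$ always denotes a ring of the form $\O/\varpi^n$. We write
$$
u(x)=\mat1x01,\qquad\bar u(x)=\mat10x1,\qquad\beta_{b,n}=\mat1b0{p^n},
$$
and $a,b,c,d$ for the entries of a general matrix.

\subsection{Symbols of weight two}
Let $\Delta_0$ be the group of divisors of degree zero on $\P^1(\Q)$. For a homomorphism $\phi:\Delta_0\to A$ and $g\in\GL_2(\Q)$, put $(\phi|g)(D)=\phi(gD)$. For a level $M\geq5$ divisible by $p$, put $\Gamma=\Gamma_1(M)$ and
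$$
H_c(A)=\Hom_\Gamma(\Delta_0,A),\qquad H(A)=\Hom(\Gamma,A).
$$
Both carry the usual weight two operators $T_\ell$, $U_\ell$ and $\langle d\rangle$; for example $U_p^n\phi=\sum_{b=0}^{p^n-1}\phi|\beta_{b,n}$. Set
$$
b_\phi(x)=\phi(\{x\}-\{\infty\}).
$$
Sending $\phi$ to $\gamma\mapsto b_\phi(\gamma\infty)$ gives a Hecke-equivariant map $H_c(A)\to H(A)$. Its kernel consists of the \emph{boundary symbols}, those for which $b_\phi$ is $\Gamma$-invariant.

\begin{defn}
Let $\nu:(\Z/M\Z)^\times\to A^\times$ be a character and let $\alpha\in A^\times$. A symbol $\phi$ has \emph{type} $(\nu,\alpha)$ if $\phi|\gamma=\nu(d)\phi$ for $\gamma\in\Gamma_0(M)$ and $U_p\phi=\alpha\phi$. Its measure $L(\phi)\in A[[\Zpx]]$ is given by
$$
L(\phi)(a+p^n\Zp)=\alpha^{-n}\phi(\{\infty\}-\{a/p^n\})\qquad(p\nmid a,\ n\geq1).
$$
\end{defn}

We need two facts about unipotent generation.

\begin{lemma}
\label{lemma:gen}
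Let $m\geq1$.
\begin{enumerate}
\item If $p\nmid m$, the group of matrices in $\SL_2(\Z[1/p])$ with $c\equiv0$ and $d\equiv1$ modulo $m$ is generated by the $u(x)$ and $\bar u(mx)$ with $x\in\Z[1/p]$.
\item A congruence subgroup containing $u(1)$ and $\bar u(m)$ contains $\Gamma_1(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a theorem of Vaserstein \cite{Vaserstein}; see also \cite{Liehl}. For (2), the closure of the subgroup in $\SL_2(\widehat\Z)$ contains $u(\Z_\ell)$ and $\bar u(m\Z_\ell)$ for every $\ell$. These generate $\SL_2(\Z_\ell)$ if $\ell\nmid m$. If $\ell\mid m$, a matrix in $\SL_2(\Z_\ell)$ with $a\equiv1$ and $c\equiv0$ modulo $m$ factors as $\bar u(c/a)\mat a00{1/a}u(b/a)$. The same factorization of $u(1)\bar u(a-1)$ shows that the diagonal factor lies in the closure.
\end{proof}

\subsection{Symbols whose measure vanishes}

\begin{prop}
\label{prop:boundary}
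A symbol $\phi\in H_c(A)$ of type $(\nu,\alpha)$ is a boundary symbol if and only if $L(\phi)=0$. In that case $b_\phi(x)=0$ whenever $p$ divides the denominator of $x$.
\end{prop}

\begin{proof}
Write $M=mp^r$ with $p\nmid m$. Suppose that $\phi$ is a boundary symbol, and let $x=s/v$ be in lowest terms with $p\mid v$. Then
$$
\alpha^nb_\phi(x)=\sum_{t=0}^{p^n-1}b_\phi\Bigl(\frac{s+tv}{p^nv}\Bigr).
$$
The fractions on the right are in lowest terms, and their $\Gamma$-orbits depend only on $t$ modulo $p^r$. So the sum is divisible by $p^{n-r}$ and vanishes for large $n$. This proves the last assertion and shows that $L(\phi)=0$.

For the converse we realize $\phi$ in a principal series. Let $\widetilde G$ be the group of $g\in\GL_2(\Z[1/p])$ with $\det g>0$ and $c\equiv0\pmod m$. Factor $\nu=\nu_m\nu_p$, and extend $\nu_p$ to a character $\lambda$ of $\Qp^\times$ by $\lambda(p)=\alpha^2\nu_m(p)^{-1}$. Let $\widetilde G$ act on $A$-valued functions of a non-zero column vector $v\in\Qp^2$ by
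$$
(F|g)(v)=\nu_m(d)\,\alpha^{-\ord_p\det g}F(gv).
$$
Let $F_0(x,y)$ be $\lambda(y)$ if $x/y\in\Zp$ and $0$ otherwise, and let $\mathcal C$ be the $A$-span of the $F_0|g$. A direct calculation shows that $F_0$ satisfies the same relations as $\phi$:
\begin{equation}
\label{eqn:rel}
F_0|\mat p00p=F_0,\qquad F_0|\gamma=\nu(d)F_0\ \ (\gamma\in\Gamma_0(M)),\qquad\sum_{b=0}^{p-1}F_0|\beta_{b,1}=\alpha F_0.
\end{equation}

We claim that $F_0|g\mapsto\phi|g$ defines a linear map $\Psi:\mathcal C\to\Hom(\Delta_0,A)$. Suppose that $\sum_ic_iF_0|g_i=0$. The function $F_0|g$ is supported over the ball $g^{-1}\Zp\subset\P^1(\Qp)$ and takes unit values there. Take $t$ large and partition $\P^1(\Qp)$ into the fibres $U$ of its map to $\P^1(\Z/p^t\Z)$. Each $g_i^{-1}\Zp$ is a union of such $U$, and then $g_iU=-b+p^n\Zp$ with $n=t+O(1)$. Repeated use of the last relation in \eqref{eqn:rel} gives
$$
F_0|g_i=\sum_{U\subset g_i^{-1}\Zp}\alpha^{-n}F_0|\beta_{b,n}g_i,
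$$
and the same identity holds for $\phi$. If $\beta_{b,n}g_i$ and $\beta_{b',n'}g_{i'}$ belong to the same $U$, then $\beta_{b,n}g_ig_{i'}^{-1}\beta_{b',n'}^{-1}$ preserves $\Zp$. It therefore equals $p^w\gamma$ with $\gamma\in\Gamma_0(mp)$. Its determinant shows that $w=O(1)$, and its lower left entry is divisible by $p^{t-O(1)}$. So $\gamma\in\Gamma_0(M)$ for large $t$. By \eqref{eqn:rel}, the terms belonging to one $U$ are proportional, with the same constants for $F_0$ and for $\phi$. Their sum vanishes for $F_0$, hence also for $\phi$. This proves the claim, and $\Psi$ is $\widetilde G$-equivariant by construction.

Now assume that $L(\phi)=0$, and put $J(F)=\Psi(F)(\{0\}-\{\infty\})$. Let $e_1,e_2$ be the standard basis of $\Qp^2$. Every $F\in\mathcal C$ is locally constant and satisfies $F(tv)=\lambda(t)F(v)$. If $F(e_1)=F(e_2)=0$, then $F$ is supported over a compact subset of $\Qp^\times$. It is then a combination of functions $F_0|\beta_{b,n}\mat100{p^w}$ with $p\nmid b$, $n\geq1$ and $w\in\Z$. The value of $J$ on such a function is $b_\phi(b/p^n)=0$. Moreover $F\mapsto(F(e_1),F(e_2))$ maps $\mathcal C$ onto $A^2$, as one sees from $F_0$ and $F_0|\bar u(m)$. Hence
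$$
J(F)=c_2F(e_2)-c_1F(e_1)
$$
for some $c_1,c_2\in A$.

For $\gamma$ in the group of Lemma \ref{lemma:gen}(1), put
$$
\Xi(\gamma,F)=\Psi(F)(\{\gamma\infty\}-\{\infty\})-c_1\bigl(F(\gamma e_1)-F(e_1)\bigr).
$$
Then $\Xi(\gamma\gamma',F)=\Xi(\gamma,F)+\Xi(\gamma',F|\gamma)$. Clearly $\Xi$ vanishes for upper unipotent $\gamma$. A lower unipotent $\gamma$ fixes $0$ and $e_2$, so
$$
\Psi(F)(\{\gamma\infty\}-\{\infty\})=J(F)-J(F|\gamma)=c_1\bigl(F(\gamma e_1)-F(e_1)\bigr),
$$
and $\Xi$ vanishes again. By Lemma \ref{lemma:gen}(1), $\Xi=0$. For $\gamma\in\Gamma$ we have $F_0(\gamma e_1)=F_0(e_1)=0$, and so $b_\phi(\gamma\infty)=\Xi(\gamma,F_0)=0$.
\end{proof}

\subsection{The symbols attached to $f$}
For $D\in\Delta_0$ and a polynomial $P$ of degree at most $k-2$, put
$$
\varphi^\pm(D)(P)=\frac{\pi i}{\Omega^\pm}\Bigl(\int_Df(z)P(z)\,dz\pm\int_{-D}f(z)P(-z)\,dz\Bigr),
$$
where $-D$ denotes the image of $D$ under $x\mapsto-x$. The periods $\Omega^\pm$ are chosen so that the values on rational polynomials lie in the field of coefficients of $f$. For $r$ large and $\gamma\in\Gamma_0(Np^r)$ we have
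\begin{align}
\label{eqn:equiv}
\varphi^\pm(\gamma D)(P)&=\psi_f(d)\,\varphi^\pm(D)\bigl((cz+d)^{k-2}P(\gamma z)\bigr),\\
\label{eqn:Up}
a_p^n\,\varphi^\pm(D)(P)&=\sum_{b=0}^{p^n-1}\varphi^\pm(\beta_{b,n}D)\bigl(P(p^nz-b)\bigr).
\end{align}
As $\Delta_0$ is finitely generated over $\Z[\Gamma_0(Np^r)]$, the values on polynomials in $\Zp[z]$ are bounded. We scale the periods so that the values of
$$
\phi^\pm(D)=\varphi^\pm(D)(1)
$$
generate $\O$. Letting $n\to\infty$ in \eqref{eqn:Up} shows that $\varphi^\pm(D)(P)\in\O$ whenever $P(\Zp)\subset\Zp$. So the $\Omega^\pm$ are canonical periods in the sense of \cite{BP}.

Fix $n$ and take $r$ large. By \eqref{eqn:equiv} and \eqref{eqn:Up}, $\phi^\pm\bmod\varpi^n$ is a symbol of level $Np^r$ and type $(\nu,a_p)$. The calculation giving \eqref{eqn:Up} shows that it has eigenvalue $a_\ell$ for $T_\ell$ or $U_\ell$ at every prime $\ell$. By definition its measure is $L_p^\pm(f)\bmod\varpi^n$. Proposition \ref{prop:boundary} therefore gives, for $x,y\in\O$,
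\begin{equation}
\label{eqn:kernel}
x\phi^++y\phi^-\text{ is a boundary symbol mod }\varpi^n\iff
\begin{cases}\ord_\varpi x+\mu^+(f)\geq n,\\ \ord_\varpi y+\mu^-(f)\geq n.\end{cases}
\end{equation}

\section{Stable lattices}
\label{sec:lattices}

From now on we assume \eqref{dist}. We identify characters of $G_\Q$ with characters of $\widehat\Z^\times$ through the action on roots of unity.

\subsection{The Galois action on modular symbols}
Let $X$ be the model of $X_1(M)$ over $\Q$ whose functions are those with rational $q$-expansion, and let $Y$ be the complement of the cusps. Thus $Y$ classifies elliptic curves $E$ with an embedding of $\mu_M$. We trivialize $\Zp(1)$ by the $\zeta_{p^r}$. By \cite[Proposition 4.2]{AS} and the comparison theorem,
$$
H_c(A)=H^1_c(Y_{\Qbar},A(1)),\qquad H(A)=H^1(Y_{\Qbar},A(1)).
$$
This gives Galois actions which commute with the Hecke operators. Complex conjugation acts on $Y(\C)$ by $z\mapsto-\bar z$ and on $A(1)$ by $-1$. So it acts on $\phi^\pm$ by $\mp1$.

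Let $\mathcal V$ be the sheaf of symmetric tensors of degree $k-2$ in $T_pE$. The module $T=\O\varphi^+\oplus\O\varphi^-$ is the $f$-eigenspace in $H^1_c(Y_{\Qbar},\mathcal V(1))\otimes\O$, and it is a stable lattice in $\rho_f$ by \cite{Deligne}. Pairing with $\mu_{p^r}\subset E$ gives a map of sheaves $T_pE\to\Z/p^r\Z$, hence a map $\mathcal V\to\Z/p^r\Z$. On symbols this is evaluation at $P=1$, up to sign. So the maps
$$
T\to H_c(A),\qquad\varphi^\pm\mapsto\phi^\pm,
$$
are Galois-equivariant.

Put $\varphi_1=\varphi^{-\epsilon}$ and $\varphi_2=\varphi^\epsilon$, and define $\phi_i$ and $\mu_i$ in the same way. Complex conjugation $\iota$ acts on $\varphi_i$ by the sign $\cb_i(-1)$. Write
$$
\sigma\varphi_1=\rho_{11}(\sigma)\varphi_1+\rho_{21}(\sigma)\varphi_2,\qquad
\sigma\varphi_2=\rho_{12}(\sigma)\varphi_1+\rho_{22}(\sigma)\varphi_2.
$$
Let $B$ and $C$ be the ideals generated by the values of $\rho_{12}$ and $\rho_{21}$ respectively. They are non-zero because $\rho_f$ is irreducible \cite{Ribet}. The following lemma is standard; compare \cite[section 1.5]{BC}.

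\begin{lemma}
\label{lemma:red}
\begin{enumerate}
\item We have $BC=\varpi^e\O$ and $\rho_{ii}\equiv\chi_i\pmod{\varpi^e}$.
\item The values of $\rho_{21}$ on $G_{\Qab}$ generate $C$.
\item Suppose that $\rho_f|_{G_{\Q_\ell}}$ has semisimplification $\theta\oplus\theta'$, and that $\overline\theta=\cb_i\neq\overline\theta{}'$ on $G_{\Q_\ell}$. Then $\theta\equiv\chi_i\pmod{\varpi^e}$ on $G_{\Q_\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $2\rho_{ii}(\sigma)=\tr\rho_f(\sigma)\pm\tr\rho_f(\sigma\iota)$. So if the trace is a sum of lifts of the $\cb_i$ modulo some ideal, these lifts are the $\rho_{ii}$. Now (1) follows from
$$
\rho_{11}(\sigma\tau)-\rho_{11}(\sigma)\rho_{11}(\tau)=\rho_{12}(\sigma)\rho_{21}(\tau)
$$
and its analogue for $\rho_{22}$. Part (2) follows from $\rho_{21}(\sigma\iota\sigma^{-1}\iota)=2\rho_{21}(\sigma)\rho_{22}(\sigma)/\det\rho_f(\sigma)$.

For (3), choose $\tau\in G_{\Q_\ell}$ with $\overline\theta(\tau)\neq\overline\theta{}'(\tau)$. By Hensel's lemma the two pairs of characters agree at $\tau$. Then $\theta(\sigma)$ and $\chi_i(\sigma)$ are both congruent to $(\tr\rho_f(\sigma\tau)-\theta'(\tau)\tr\rho_f(\sigma))/(\theta(\tau)-\theta'(\tau))$.
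\end{proof}

By \cite{Wiles}, $\rho_f|_{G_{\Qp}}$ has an unramified quotient on which Frobenius acts by $a_p$. So part (3) shows that $\chi_1$ is unramified at $p$, with $\chi_1(p)=a_p$ in $\O/\varpi^e$.

Let $\ell\equiv-1\pmod p$ be exceptional. The $\ell$-part of $\psi_f$ has $p$-power order, so it is trivial. Since $a_\ell\neq0$, the prime $\ell$ divides $N$ exactly once. By \cite{Carayol}, the semisimplification of $\rho_f|_{G_{\Q_\ell}}$ is $\theta\oplus\theta\cyc$, with $\theta$ unramified and $\theta(\ell)=a_\ell$. So both $\chi_i$ are unramified at $\ell$, and $\chi_2(\ell)=a_\ell$.

Finally, away from $p$ the conductor of $\cb_i$ divides $N$, and $\chi_i$ differs from the Teichm\"uller lift of $\cb_i$ by a character of $p$-power order unramified outside $Np$. It follows that $\chi_1$ is defined modulo $N_0$, and that $\kappa$ is defined modulo $N_0p^r$ for large $r$.

\subsection{Stable lines modulo $\varpi$}
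For a boundary symbol $\phi$ and coprime integers $s,v$, the value $b_\phi(s/v)$ depends only on $(s,v)$ modulo $M$. We denote it by $b_\phi(s,v)$.

\begin{lemma}
\label{lemma:cusps}
Let $\phi\in H_c(\F)$ be a non-zero boundary symbol of type $(\nu,a_p)$ on which $G_\Q$ acts through $\cb_i$. Then $i=2$, and for $t\in\widehat\Z^\times$ we have
$$
b_\phi(t^{-1}s,v)=\cb_1(t)\,b_\phi(s,v),\qquad b_\phi(s,tv)=\cb_2\omega^{-1}(t)\,b_\phi(s,v).
$$
\end{lemma}

\begin{proof}
An automorphism acting on roots of unity by $t$ sends the cusp $(s,v)$ to $(s,t^{-1}v)$ \cite[Theorem 1.3.1]{Stevens}. Allowing for the Tate twist, we get $b_\phi(s,tv)=\cb_i\omega^{-1}(t)b_\phi(s,v)$. By Proposition \ref{prop:boundary}, $b_\phi(s,v)=0$ if $p\mid v$. In particular $b_\phi$ vanishes on $\Gamma_0(M)\infty$, so $b_\phi(t^{-1}s,tv)=\nu(t)b_\phi(s,v)$. Since $\cb_1\cb_2=\overline\nu\omega$, it follows that
$$
b_\phi(t^{-1}s,v)=\cb_{3-i}(t)\,b_\phi(s,v).
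$$
Choose $(s,v)$ with $b_\phi(s,v)\neq0$. Then $p\nmid v$, and $b_\phi(s,v)$ depends on $s$ only modulo $\gcd(v,M)$. Hence $\cb_{3-i}$ is unramified at $p$. In the sum $\sum_{t=0}^{p-1}b_\phi((s+tv)/pv)$, only the term with $p\mid s+tv$ survives. Hence $a_p\equiv\cb_{3-i}(p)$. By \eqref{dist}, this forces $i=2$.
\end{proof}

For stable lines in $H(\F)$ the conclusion is the opposite one. It comes from the following theorem, which is proved in the appendix. We write $\Fr$ for the $p$-th power map on the coefficients of $\Fpbar[[q]]$.

\begin{thm}
\label{thm:delta}
There is an $\F$-linear map $\delta=\sum_{n\geq0}\delta_nq^n:H(\F)\to\Fpbar[[q]]\otimes_{\Fp}\F$ with the following properties.
\begin{enumerate}
\item If $x$ is the Kummer class of a unit $g$ on $Y$ with expansion in $1+q\Z[[q]]$, then $\delta(x)$ is the reduction of $q\frac d{dq}\log g$.
\item For $\ell\mid M$ we have $\delta_n(U_\ell x)=\delta_{\ell n}(x)$. For $\ell\nmid M$ we have $\delta_n(T_\ell x)=\delta_{\ell n}(x)+\ell\,\delta_{n/\ell}(\langle\ell\rangle x)$, the last term being zero if $\ell\nmid n$.
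\item If $\sigma\in G_{\Qp}$ lifts Frobenius, then $\delta(\sigma x)=(\Fr\otimes1)\delta(x)=\delta(U_px)$.
\item If $x$ spans a $G_\Q$-stable line and $U_px=\alpha x$ with $\alpha\in\F^\times$, then $\delta(x)\neq0$.
\end{enumerate}
\end{thm}

By (3), every lift of Frobenius acts as $\alpha$ on a line as in (4). So the character of such a line is unramified at $p$, with value $\alpha$ at $p$.

\subsection{The position of the lattice}

\begin{prop}
\label{prop:position}
We have $\mu_1=0$, $B=\varpi^{\mu_2}\O$ and $C=\varpi^{e-\mu_2}\O$. In particular $\mu_2\leq e$.
\end{prop}

\begin{proof}
Let $\pi_n:T\to H(\O/\varpi^n)$ be the natural map. Its kernel is stable and is described by \eqref{eqn:kernel}. The space $\ker\pi_1/\varpi T$ embeds in the space of boundary symbols, on which $G_\Q$ acts through an abelian quotient. So its eigenspaces for $\iota$ are stable. If $\mu_i>0$, then $\phi_i\bmod\varpi$ spans one of them, and $G_\Q$ acts on it through $\cb_i$. Lemma \ref{lemma:cusps} gives $\mu_1=0$.

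For $n\leq\mu_2$, the kernel of $\pi_n$ is $\varpi^n\O\varphi_1\oplus\O\varphi_2$, so $B\subset\varpi^n\O$. Thus $\mu_2$ is finite and $B\subset\varpi^{\mu_2}\O$. Now take $n=\mu_2+1$. Then $x=\pi_n(\varphi_2)$ is a non-zero element of $H(\O/\varpi^n)[\varpi]\cong H(\F)$, and $U_px=a_px$. If $B\subset\varpi^n\O$, then $G_\Q$ acts on $x$ through $\cb_2$. Theorem \ref{thm:delta} then gives $\cb_2=\cb_1$ on $G_{\Qp}$, against \eqref{dist}. So $B=\varpi^{\mu_2}\O$, and Lemma \ref{lemma:red}(1) determines $C$.
\end{proof}

\begin{remark}
Under (Prim), let $T_0\subset\dots\subset T_{\eis(f)}$ be the chain of lattices of \cite[Lemma 5.2]{BP}. The proposition says that $T$ is homothetic to $T_r$ with $r=\mu^+(f)$. This $r$ is the algebraic $\mu$-invariant of $T_r$ predicted by Greenberg's conjecture; see \cite[Conjecture 1.11]{Greenberg} and \cite[section 5]{BP}.
\end{remark}

\section{Analytic results}
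\label{sec:analytic}

By Proposition \ref{prop:position}, it remains to compute the image of $C$ in $A=\O/\varpi^e$. We keep this meaning of $A$ throughout the section.

\subsection{Twisting}
If $N>1$, put $N_1=N$. If $N=1$, we need an auxiliary prime. In this case $\cb_1=1$, and we claim that $\overline\kappa\neq1$. Otherwise $\cb_2=\omega$, and the reduction of $\O\varphi_1\oplus\O\varpi^{-\mu_2}\varphi_2$ is a non-split extension of $\omega$ by $1$. It splits at $p$ because $f$ is ordinary. So the $\omega^{-1}$-eigenspace of the $p$-class group of $\Q(\mu_p)$ is non-zero. This is false for $p=3$, and for $p\geq5$ it contradicts Herbrand's theorem, as $B_2=1/6$. We may therefore choose a prime $\ell_0\neq p$ with $\overline\kappa(\ell_0)\neq1$, and we set $N_0=N_1=\ell_0$. By \eqref{eqn:euler}, this change of $N_0$ does not affect $\cir(f)$.

An unramified extension of $\O$ changes none of our invariants, so we assume that $\zeta_{N_0}\in\O$. Define the operator of twisting by $\chi_1^{-1}$ by
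$$
\cR\phi=\sum_{t\bmod N_0}w(t)\,\phi|u(t/N_0),\qquad w(t)=\frac1{N_0}\sum_{m\in(\Z/N_0\Z)^\times}\chi_1(m)^{-1}\zeta_{N_0}^{-mt}.
$$
It multiplies a level divisible by $N_0$ by $N_0$, and it preserves boundary symbols. Put $M_0=N_0p^r$ with $r$ large. We regard $\Phi_i=\cR\phi_i$ as an element of $H_c(A)$ at level $M=M_0N_1p^{r'}$, with $r'$ large.

We have $w(t/d)=\chi_1(d)^{-1}w(t)$ for $d$ prime to $N_0$. For $\ell\mid N_0$, the sum of $w$ over any class modulo $N_0/\ell$ is zero. So, just as for twists of modular forms, $\cR$ multiplies the eigenvalue of $\langle d\rangle$ by $\chi_1(d)^{-2}$ and the Hecke eigenvalue at $\ell\nmid N_0$ by $\chi_1(\ell)^{-1}$, while $U_\ell\cR=0$ for $\ell\mid N_0$. The eigenvalues of the $\Phi_i$ are therefore
\begin{equation}
\label{eqn:eigen}
\begin{gathered}
\langle d\rangle=\kappa(d),\qquad T_\ell=1+\ell\kappa(\ell)\ \ (\ell\nmid M),\qquad U_p=1,\\
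U_\ell=0\ \ (\ell\mid N_0),\qquad U_\ell=\ell\kappa(\ell)\ \ (\ell\mid N_1,\ \ell\nmid N_0).
\end{gathered}
\end{equation}
Translation by $t/N_0$ acts on expansions by $q\mapsto\zeta_{N_0}^tq$. Hence $\sigma\cR=\chi_1(\sigma)^{-1}\cR\sigma$ for $\sigma\in G_\Q$, and
\begin{equation}
\label{eqn:cocycle}
\sigma\Phi_1-\Phi_1=\chi_1(\sigma)^{-1}\rho_{21}(\sigma)\,\Phi_2.
\end{equation}

Let $\cR'$ be the operator of twisting by $\chi_1$, and put $V_\ell\phi=\ell^{-1}\phi|\mat\ell001$. The composite $\cR'\cR$ is the product over $\ell\mid N_0$ of the operators $1-\ell^{-1}\sum_{t\bmod\ell}u(t/\ell)$. So
\begin{equation}
\label{eqn:deplete}
\cR'\Phi_i\equiv\prod_{(\ell,\lambda)}(1-\lambda V_\ell)\,\phi_i\pmod\varpi.
\end{equation}
If $N>1$, the product is over the pairs $(\ell,a_\ell)$ with $\ell\mid N_0$. If $N=1$, it is over the two pairs $(\ell_0,\cb_1(\ell_0))$ and $(\ell_0,\cb_2(\ell_0))$. The operators $V_\ell$ preserve types and commute with $G_\Q$.

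\begin{lemma}
\label{lemma:twist}
If $\mu_i=0$, then $\Phi_i\bmod\varpi$ is not a boundary symbol.
\end{lemma}

\begin{proof}
The operator $1-\lambda V_\ell$ multiplies measures by $1-\lambda\ell^{-1}[\ell^{-1}]$. This is not a zero-divisor in $\F[[\Zpx]]$, because $\ell$ has infinite order in $\Zpx$. So \eqref{eqn:deplete} has non-zero measure, and Proposition \ref{prop:boundary} applies.
\end{proof}

\begin{lemma}
\label{lemma:multone}
Let $\E\subset H(A)$ be the module of $G_\Q$-invariant classes with the eigenvalues \eqref{eqn:eigen}. Then $\E$ is cyclic, and the image of $\Phi_1$ generates it.
\end{lemma}

\begin{proof}
Let $x\in\E[\varpi]\subset H(\F)$, and choose $\ell\mid N_1$. The eigenvalue of $U_\ell$ on $x$ is $0$ or $-1$, so $\delta_0(x)=0$ by Theorem \ref{thm:delta}(2). The same formulas show that every $\delta_n(x)$ with $n\geq1$ is a multiple of $\delta_1(x)$. By part (3), $\delta_1(x)$ is fixed by $\Fr\otimes1$, so it lies in $\F$. By part (4), $\delta_1$ embeds $\E[\varpi]$ in $\F$. Hence $\E$ is cyclic.

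By Proposition \ref{prop:position} and \eqref{eqn:kernel}, the right side of \eqref{eqn:cocycle} is a boundary symbol. So the image of $\Phi_1$ lies in $\E$. By Lemma \ref{lemma:twist} it does not lie in $\varpi\E$.
\end{proof}

\subsection{Siegel units}
We now construct a second generator of $\E$. We use the following facts about the Siegel functions $g_{x,y}$, for $(x,y)\in\Q^2\smallsetminus\Z^2$; see \cite[Chapter 2, \S1]{KL}. They are modular units for congruence subgroups. Up to roots of unity, they depend only on $(x,y)$ modulo $\Z^2$ and satisfy $g_{x,y}\circ\gamma=g_{(x,y)\gamma}$ for $\gamma\in\SL_2(\Z)$. For $0\leq x<1$ we normalize them by
$$
g_{x,y}=q^{B_2(x)/2}\prod_{n\geq0}(1-q^{n+x}e^{2\pi iy})\prod_{n\geq1}(1-q^{n-x}e^{-2\pi iy}).
$$
For $0<a<M_0$ prime to $M_0$, put
$$
g_a(z)=g_{a/M_0,0}(M_0z),\qquad G_a(z)=\prod_{d\mid N_1}g_a(dz)^{\mob(d)N_1/d},
$$
where $\mob$ is the M\"obius function. Since $N_1>1$, we have $G_a\in1+q\Z[[q]]$.

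For $\gamma\in\Gamma_0(M_0)$ we have $g_a\circ\gamma=g_{a/d}$ up to a root of unity, with indices read modulo $M_0$. So $\Gamma_1(M_0N_1)$ acts on $G_a$ by a character whose kernel is a congruence subgroup containing $u(1)$. Choose $m_1$ prime to $p$ so that the characters of all the $G_a^{m_1}$ have $p$-power order. For large $r'$ these characters kill $\bar u(M)$, and hence $\Gamma_1(M)$ by Lemma \ref{lemma:gen}(2). Thus the $G_a^{m_1}$ are units on $Y$ over $\Q$. Let $\xi\in H^1(Y_\Q,A(1))$ be the Kummer class of
$$
\sum_aG_a^{m_1}\otimes m_1^{-1}\kappa(a).
$$

\begin{lemma}
\label{lemma:siegel}
The image of $\xi$ in $H(A)$ generates $\E$.
\end{lemma}

\begin{proof}
The weight two form $E_a=q\frac d{dq}\log g_a$ has level $M_0$. Its $n$-th coefficient, for $n\geq1$, is minus the sum of the divisors of $n$ congruent to $\pm a$ modulo $M_0$. Hence
$$
\langle d\rangle E_a=E_{a/d},\qquad U_\ell E_a=E_a\ \ (\ell\mid M_0),\qquad T_\ell E_a=E_a+\ell E_{a/\ell}\ \ (\ell\nmid M_0).
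$$
With $V_\ell E(z)=E(\ell z)$, we have
$$
q\frac d{dq}\log G_a=N_1\prod_{\ell\mid N_1}(1-V_\ell)E_a.
$$
Also $U_\ell(1-V_\ell)E_a$ is zero if $\ell\mid N_0$, and is $\ell(1-V_\ell)E_{a/\ell}$ if $\ell\nmid M_0$. The Kummer class of a unit, as a homomorphism on $\Gamma$, is given by the periods of its logarithmic derivative. So the image of $\xi$ has the eigenvalues \eqref{eqn:eigen}. It is $G_\Q$-invariant, and it is non-zero modulo $\varpi$ because $\delta_1$ takes the value $-2N_1$ on it.
\end{proof}

Next we evaluate $\xi$ at the cusps. The leading coefficient of a modular unit $g$ at $x\in\P^1(\Q)$ is that of the expansion of $g\circ\gamma$, for any $\gamma\in\GL_2^+(\Q)$ with $\gamma\infty=x$. It is well defined up to roots of unity, and these vanish in $(\Qab)^\times\otimes A$. Define $\Theta_0:\P^1(\Q)\to A$ on fractions in lowest terms by $\Theta_0(s/v)=\kappa(v)$ if $\gcd(v,M_0)=1$, and $\Theta_0(s/v)=0$ otherwise. Put
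$$
\Theta(x)=\sum_{d\mid N_1}\mob(d)\frac{N_1}d\,\Theta_0(dx).
$$

\begin{lemma}
\label{lemma:leading}
If $c_a(x)$ is the leading coefficient of $G_a$ at $x$, then
$$
\sum_ac_a(x)\otimes\kappa(a)=\Theta(x)\,\eta_{N_0}(\kappa).
$$
Moreover $\Theta(\infty)=0$, and some value of $\Theta$ is a unit.
\end{lemma}

\begin{proof}
Let $x=s/v$, and choose $\mat{s'}{s''}{v'}{v''}\in\SL_2(\Z)$ with $s'/v'=M_0x$. The leading coefficient of $g_a$ at $x$ is that of $g_{as'/M_0,\,as''/M_0}$ at $\infty$. This is a root of unity unless $M_0\mid s'$, that is, unless $\gcd(v,M_0)=1$. In that case $s''v\equiv\pm1\pmod{M_0}$, and the leading coefficient is $1-\zeta_{M_0}^{a/v}$ up to a root of unity. Summing against $\kappa(a)$ gives $\Theta_0(x)\eta_{N_0}(\kappa)$, and the formula follows.

Clearly $\Theta(\infty)=0$. If $n_0$ is the product of the primes dividing $N_0$, then
$$
\Theta(1/n_0)=\pm\frac{N_1}{n_0}\prod_{\ell\mid N_1,\ \ell\nmid N_0}(1-\ell^{-1}).
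$$
This is a unit, since each $\ell$ in the product is $-1$ modulo $p$.
\end{proof}

\subsection{The lower bound}
Let $\varpi^tA$, with $0\leq t\leq e$, be the ideal generated by the values of $\Phi_2$.

\begin{prop}
\label{prop:lower}
We have $\cir(f)=\max\{0,\mu_2-t\}$. In particular $\mu_2\geq\cir(f)$.
\end{prop}

\begin{proof}
By Lemmas \ref{lemma:multone} and \ref{lemma:siegel}, there is a unit $w_0\in A^\times$ such that $\Phi_1$ and $w_0\xi$ have the same image in $H(A)$. In particular, the torsor $\mathcal P$ over $Y_{\Qab}$ defined by $w_0\xi$ is unramified at the cusps, and so it extends to $X_{\Qab}$.

Every cusp $x$ is rational over $\Qab$. The completed function field at $x$ is $\Qab((q_x))$, where $q_x$ is the usual parameter. Its multiplicative group, tensored with $A$, is $((\Qab)^\times\times q_x^\Z)\otimes A$. So Lemma \ref{lemma:leading} shows that the fibre $\mathcal P_x$ has class $w_0\Theta(x)\eta_{N_0}(\kappa)$ in
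$$
(\Qab)^\times\otimes A=\Hom_{\mathrm{cont}}(G_{\Qab},A).
$$
Write $S:G_{\Qab}\to A$ for the homomorphism corresponding to $\eta_{N_0}(\kappa)$.

The group $H_c(A)$ classifies $A(1)$-torsors on $X_{\Qbar}$ with a point chosen above each cusp. So $\Phi_1$ is represented by $\mathcal P$ together with points $P_x\in\mathcal P_x(\Qbar)$. For $\sigma\in G_{\Qab}$, the class $\sigma\Phi_1$ is represented by $\mathcal P$ and the points $\sigma P_x$. Hence, up to sign, $\sigma\Phi_1-\Phi_1$ is the boundary symbol of the function $x\mapsto\sigma P_x-P_x$. Comparing with \eqref{eqn:cocycle} gives
$$
\rho_{21}(\sigma)\,\Phi_2(\{x\}-\{\infty\})=\pm w_0\,S(\sigma)\,\Theta(x)
$$
for all $\sigma\in G_{\Qab}$ and all $x$. By Lemma \ref{lemma:red}(2) and Proposition \ref{prop:position}, the left sides generate $\varpi^{e-\mu_2+t}A$, which has length $\max\{0,\mu_2-t\}$. By Lemma \ref{lemma:leading}, the right sides generate the same ideal as the values of $S$. That ideal has the same annihilator as $\eta_{N_0}(\kappa)$, so its length is $\cir(f)$.
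\end{proof}

\subsection{The upper bound}

\begin{prop}
\label{prop:upper}
If $\psi_f$ is unramified at every exceptional prime, then $t=0$.
\end{prop}

\begin{proof}
Suppose that $\Phi_2\equiv0\pmod\varpi$. By Lemma \ref{lemma:twist}, $\mu_2>0$. So $\phi_2\bmod\varpi$ is a non-zero boundary symbol on which $G_\Q$ acts through $\cb_2$. Apply the factors in \eqref{eqn:deplete} one at a time, and let $\phi$ be the last non-zero symbol obtained. Then $\phi$ satisfies the hypotheses of Lemma \ref{lemma:cusps}, and for one of the pairs $(\ell,\lambda)$ we have
\begin{equation}
\label{eqn:selfsim}
b_\phi(x)=\lambda\ell^{-1}b_\phi(\ell x)\quad\text{for all }x.
\end{equation}

As $b_\phi(0)=b_\phi(1)$, there is an $x\in\Q^\times$ with $b_\phi(x)\neq0$. Then $b_\phi(\ell^nx)\neq0$ for every $n\in\Z$. For $n\gg0$, the numerator of $\ell^nx$ is divisible by the $\ell$-part of the level. The first formula of Lemma \ref{lemma:cusps} then shows that $\cb_1$ is unramified at $\ell$ and that $b_\phi(\ell^{n+1}x)=\cb_1(\ell)^{-1}b_\phi(\ell^nx)$. For $n\ll0$, the second formula shows in the same way that $\cb_2$ is unramified at $\ell$ and that $b_\phi(\ell^{n-1}x)=\cb_2(\ell)\ell^{-1}b_\phi(\ell^nx)$. Comparing with \eqref{eqn:selfsim}, we find
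$$
\lambda=\ell\,\cb_1(\ell)=\cb_2(\ell).
$$
If $N=1$, this contradicts the choice of $\ell_0$. So $N>1$ and $\ell$ is exceptional. Since $\ell\mid N_0$, we have $\ell\not\equiv-1\pmod p$.

By hypothesis $\psi_f$ is unramified at $\ell$. As $a_\ell\neq0$, the prime $\ell$ divides $N$ exactly once. Now $\phi$ is the reduction of the symbol of a form $f'=\prod(1-a_{\ell'}V_{\ell'})f$, taken with the period of $f$, where the product is over some primes $\ell'\neq\ell$. The form $f'$ and the symbol $\phi$ have level $\ell M'$ for some $M'$ which is divisible by $p$ and prime to $\ell$. By \eqref{eqn:selfsim}, $b_\phi$ is invariant under $\mat\ell001\bar u(\ell M')\mat\ell001^{-1}=\bar u(M')$. By Lemma \ref{lemma:gen}(2), it is invariant under $\Gamma_1(M')$.

Let $\gamma$ run over representatives of the $\ell+1$ cosets of $\Gamma_1(M')\cap\Gamma_0(\ell)$ in $\Gamma_1(M')$. Since $f'$ is new at $\ell$, we have $\sum_\gamma f'|_k\gamma=0$. Equivalently,
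$$
\sum_\gamma\int_{\gamma D}f'(z)(a-cz)^{k-2}\,dz=0\quad\text{for all }D\in\Delta_0.
$$
This also holds for the representatives conjugated by $\mat{-1}001$, so it holds for each sign of the symbol separately. As $a-cz\equiv1\pmod p$, we obtain $0=\sum_\gamma\phi|\gamma=(\ell+1)\phi$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Propositions \ref{prop:position}, \ref{prop:lower} and \ref{prop:upper}.
\end{proof}

\subsection{The special case of (Prim)}

\begin{proof}[Proof of Theorem \ref{thm:prim}]
Here $\cb_1=1$ and $\cb_2=\overline\psi\omega^{j-1}$, so \eqref{dist} holds and $\epsilon=+$. Since $p\nmid\varphi(N)$, the character $\cb_2$ is ramified at every $\ell\mid N$. So there are no exceptional primes, and Theorem \ref{thm:main} gives $\mu^+(f)=\cir(f)$.

For $\ell\mid N$, the conductor of $\psi_f$ and the level have the same $\ell$-part. By \cite{Carayol}, $\rho_f|_{G_{\Q_\ell}}$ is the sum of a ramified character and the unramified character with value $a_\ell$ at $\ell$. Lemma \ref{lemma:red}(3) shows that $\chi_1$ is unramified at $\ell$, with $\chi_1(\ell)=a_\ell$. We already know this for $\ell=p$. So $\chi_1$ is unramified everywhere, and $\chi_1=1$. It follows that $\kappa=\nu\bmod\varpi^e$ and that $e\leq\eis(f)$. The reverse inequality follows from Chebotarev's theorem.

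Finally, regard $\eta_N(\kappa)$ as a homomorphism $G_{\Qab}\to A$. By the definition of $h(\nu)$, its values generate $\varpi^{\min\{e,h(\nu)\}}A$. Hence $\cir(f)=\max\{0,\eis(f)-h(\nu)\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vand}]
As $\eis(f)>0$, Theorem \ref{thm:prim} shows that (1) and (2) are each equivalent to $h(\nu)=0$, that is, to $\eta_N(\overline\nu)\neq0$. The Teichm\"uller lift of $\overline\nu$ is $\theta=\psi\omega^{j-2}$. It is non-trivial: this is clear for $N>1$, and was shown above for $N=1$. Let $m\in\{N,Np\}$ be its conductor and put $K=\Q(\mu_{Np})$. By the distribution relation, $\eta_N(\overline\nu)$ is the image of $(1-\theta(p))c_\theta$, where
$$
c_\theta=\sum_{a\in(\Z/m\Z)^\times}(1-\zeta_m^a)\otimes\theta(a)\in K^\times\otimes\O
$$
and $\theta(p)=0$ if $p\mid m$. The factor $1-\theta(p)$ is zero if $j\equiv2\pmod{p-1}$ and $\psi(p)=1$, and is a unit otherwise.

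The kernel of $K^\times\otimes\F\to(\Qab)^\times\otimes\F$ is $\Hom(\Gal(\Qab/K),\mu_p)\otimes\F$. Complex conjugation acts on it by $-1$, but fixes $c_\theta$. So we need only decide when $c_\theta$ is divisible by $\varpi$ in $K^\times\otimes\O$, or equivalently in $\O_K^\times\otimes\O$. The $\theta^{-1}$-eigenspace of $\O_K^\times\otimes\O$ is free of rank one, and $c_\theta$ generates the circular units in it. By the conjecture of Gras, proved in \cite[Chapter 1, \S10]{MW}, their index is the order of the $\theta^{-1}$-eigenspace of $\Cl(K)\otimes\O$. This gives the equivalence with (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:family}]
By \cite[Theorem 3.14]{BP}, the quotient $Q=L_p^+(\m^c)/L_{\eis}$ is integral and \eqref{eqn:BP} holds. By Corollary \ref{cor:vand}, $\mu^+(f)=\eis(f)$. So for some even $a$, a coefficient of the power series giving the $\omega^a$-branch of $Q$ specializes to a unit at $f$. Since $\T^c_\m$ is local, this coefficient is a unit. It therefore specializes to a unit at every $g$.
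\end{proof}

\subsection{Two examples}
\label{sec:examples}
Take $N=53$, $p=7$, $j=2$ and $\psi$ quadratic. Then $B_{2,\psi}=28$, so there is a form $f$ of weight two and nebentype $\psi$ satisfying (Prim). Since $\psi(7)=1$, the distribution relation at $7$ gives $h(\psi)=\infty$. Hence $\mu^+(f)=0<\eis(f)$. So the Gorenstein hypotheses cannot simply be deleted from \eqref{eqn:BP}.

Next let $N\equiv1\pmod p$ be prime. Let $f$ be the ordinary stabilization of a weight two newform on $\Gamma_0(N)$ with $\cb_1=1$ and $\cb_2=\omega$. Then $\kappa=\chi_1^{-2}$ is defined modulo $N$, and
$$
\eta_N(\kappa)=(1-a_p^{-2})\sum_{a=1}^{N-1}(1-\zeta_N^a)\otimes\kappa(a).
$$
Modulo $\varpi$ the sum is $N\otimes1$, which is non-zero. So Theorem \ref{thm:main} gives
$$
\mu^+(f)=\max\{0,\ e-\ord_\varpi(a_p-1)\}.
$$
For $N=11$ and $p=5$, the isogeny class is a chain of three curves, so $e=2$. The unit root $a_5$ of $x^2-x+5$ is $21$ modulo $25$. We obtain $\mu^+(f)=1$, in agreement with \cite[Theorem 1.1]{PW}.

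\appendix

\section{Kummer classes with bounded denominators}

We prove Theorem \ref{thm:delta}. The main input is \cite[Theorem 1.0.1]{CDT}, of which we use the following case.

\begin{thm}[Calegari--Dimitrov--Tang]
\label{thm:CDT}
A holomorphic modular form of integral weight for a subgroup of finite index in $\SL_2(\Z)$, with expansion in $\Z[[q]]$, is modular for a congruence subgroup.
\end{thm}

\subsection{The logarithmic derivative}
Let $x\in H(\Fp)$. By Kummer theory, $x$ is represented by a function $g\in\Qbar(X)^\times$ whose divisor on $Y$ is divisible by $p$. On the upper half-plane $g=G^p$, with $G(\gamma z)=\zeta_p^{x(\gamma)}G(z)$ for $\gamma\in\Gamma$. The function $g$ is unique up to $p$-th powers, and $\sigma x$ is represented by the function $g^\sigma$ with conjugate expansion. Multiplying by the $p$-th power of a polynomial in the $j$-invariant, we may assume that $g$ is regular on $Y$. Its expansion then has bounded denominators.

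Scale $g$ to be $p$-integral with non-zero reduction $\bar g\in\Fpbar((q))$, and put
$$
\delta(x)=q\frac d{dq}\log\bar g.
$$
This is well defined and additive. We extend it $\F$-linearly to $H(\F)=H(\Fp)\otimes\F$. Part (1) of the theorem and the first equality in part (3) are clear.

Define the norm operator $\cN_\ell$ by $(\cN_\ell g)(q^\ell)=\prod_{\zeta^\ell=1}g(\zeta q)$. For $\ell\mid M$, the class $U_\ell x$ is represented by $\cN_\ell g$. For $\ell\nmid M$, the class $T_\ell x$ is represented by $(\cN_\ell g)(q)\cdot(\langle\ell\rangle g)(q^\ell)$. Taking logarithmic derivatives gives (2) for $\ell\neq p$.

The reduction of $\cN_pg$ is $\Fr(\bar g)$, and this gives the second equality in (3). Writing $\bar g=cq^m\prod_{n\geq1}(1-c_nq^n)$, one sees that $\delta_{pn}(x)=\delta_n(x)^p$ for $x\in H(\Fp)$. So (2) also holds for $\ell=p$.

\subsection{Bounded denominators}
Let $x$ be as in part (4), and suppose that $\delta(x)=0$. Then $\delta(\sigma x)=0$ for all $\sigma\in G_\Q$, and $U_p^nx=x$ whenever $\#\F^\times$ divides $n$. Both properties pass to the components of $x$ in a basis of $\F$ over $\Fp$. So (4) follows from the next proposition.

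\begin{prop}
Let $x\in H(\Fp)$. If $U_p^{n_0}x=x$ for some $n_0\geq1$, and $\delta(\sigma x)=0$ for all $\sigma\in G_\Q$, then $x=0$.
\end{prop}

\begin{proof}
Choose $g$ and $G$ as above, with leading coefficient $1$. Let $K$ be a Galois number field over which $g$ is defined. Then $g$ generates the $p$-th power of an ideal in the coordinate ring of $Y_K$.

Let $v$ be a finite place of $K$, with uniformizer $\pi$. Put $R=\O_{K,v}[[q]]$ and $R'=R[1/\pi q]$. The ring $R'$ is a principal ideal domain, and it contains the expansions of the regular functions on $Y_K$. So
$$
g=c\,q^m\,w\,y^p\quad\text{with}\quad c\in K_v^\times,\quad w\in1+qR,\quad y\in R.
$$
Here $m$ is congruent modulo $p$ to the order of $g$ at $\infty$.

Suppose that $v\mid p$. For a suitable $\sigma$, the equation $\delta(\sigma x)=0$ says that $m+q\frac d{dq}\log\bar w=0$. Thus $p\mid m$ and $\bar w$ is a $p$-th power. In particular $G\in K((q))$ and $x(u(1))=0$. After changing $y$, we may assume that $w\equiv1\pmod\pi$.

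Up to renaming the variable, $\cN_p$ is the norm from $\O_{K,v}[[q]]$ to $\O_{K,v}[[q^p]]$. The trace of this extension is divisible by $p$. So $\cN_p(1+\pi^iR)\subset1+\pi^{i+1}R$ for $i\geq1$, as in \cite{Coleman}. Hence $\cN_p^nw$ is a $p$-th power in $R$ for large $n$, and $\cN_p^ng$ is a constant times a $p$-th power in $R'$.

Take $n$ divisible by $n_0$. Then $\cN_p^ng$ also represents $x$, so $\cN_p^ng/g$ is a constant times a $p$-th power in $\Qbar(X)$. The $p$-th root with leading coefficient $1$ has coefficients in $K$, and so lies in $K(X)$. It follows that $G$ lies in the fraction field of $R'$. Since $G^p\in R'$, we have $G\in R'$.

If $v\nmid p$, then $w$ is a $p$-th power in $R$ by the binomial series, and again $G\in R'$. For almost all $v$, the coefficients of $g$ are $v$-integral, and the binomial series shows that those of $G$ are too. So $G$ has bounded denominators.

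Each conjugate $G^\sigma$ is a $p$-th root of $g^\sigma$. It is holomorphic on the upper half-plane, meromorphic at the cusps, and invariant under $\ker(\sigma x)$. For $a\in K$, the function $\sum_{\sigma\in\Gal(K/\Q)}(aG)^\sigma$ has rational coefficients with bounded denominators. After multiplying it by an integer and a power of the discriminant form, we may apply Theorem \ref{thm:CDT}. So it is invariant under a congruence subgroup. As $G$ is a $K$-linear combination of such functions, $\ker x$ is a congruence subgroup.

The map $x_0:\gamma\mapsto c/M\bmod p$ is a homomorphism on $\Gamma$ with congruence kernel, and $x-x(\bar u(M))\,x_0$ kills $u(1)$ and $\bar u(M)$. By Lemma \ref{lemma:gen}(2), $x$ is a multiple of $x_0$. Finally, $(U_px_0)(\gamma)$ is a sum of terms $x_0(\beta_{b,1}\gamma\beta_{b',1}^{-1})$, and each of these matrices has lower left entry $pc$. So $U_px=0$, and $x=U_p^{n_0}x=0$.
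\end{proof}

\end{document}
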